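# A short proof of global well-posedness for the Kawahara equation in $H^s(\mathbb R)$, $s\ge -38/21$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of T. Kato's global well-posedness theorem for the Kawahara equation, including the endpoint and in his solution space. The quartic correction to the energy is written as a difference quotient of a function of one variable. The space-time estimates rest on the $L^6$ Strichartz inequality and one elementary convolution bound. The proof also gives a larger uniqueness class and a smaller growth exponent, which is less than $1$ in the whole negative range.

## 1. Introduction

We consider real solutions of
$$\partial_tu-\partial_x^5u+\beta\partial_x^3u+\partial_x(u^2)=0,\qquad u(0)=f\in H^s(\mathbb R),\qquad |\beta|\le1. \tag{1}$$
Every Kawahara equation reduces to this form by rescaling.

### Known results

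Local well-posedness was proved for $s>-7/4$ by Chen, Li, Miao and Wu [3], and for $s=-7/4$ by Chen and Guo [2]. Kato [5] extended it to $s\ge-2$ and showed that it fails below $-2$.

Global well-posedness was proved for $s>-63/58$ by Yan and Li [10], for $s\ge-7/4$ by Chen and Guo [2], and for $s\ge-38/21$ by Kato [6, Theorem 1.3]. To my knowledge this is still the best range, and [6] contains its only proof.

### Spaces

Throughout,
$$r=\tfrac{38}{21},\qquad b=\tfrac r4=\tfrac{19}{42},\qquad p(\xi)=\xi^5+\beta\xi^3,\qquad \nu=\tau-p(\xi),\qquad U(t)=e^{itp(D)}.$$
We write $\hat u$ and $\tilde u$ for the spatial and space-time Fourier transforms, normalized so that products become convolutions. We call $|\nu|$ the modulation.

The letters $N,M,n,L$ range over $1,2,4,\dots$. Put $I_1=[-1,1]$ and $I_N=\{N/2<|y|\le N\}$ for $N\ge2$. Let $u_N$ be the Fourier restriction of $u$ to $\xi\in I_N$, and $u_{N,L}$ its further restriction to $\nu\in I_L$. Set
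$$w_c(N,L)=L^c\min(L,N^5)^{\frac12-c},\qquad \|u_N\|_{(c)}=\sum_Lw_c(N,L)\|u_{N,L}\|_2+\|\tilde u_N\|_{L^2_\xi L^1_\tau}.$$
We use two versions of this norm:

- $\|u_N\|_Z$ has $c=b$ for all $N$.
- $\|u_N\|_W$ has $c=b$ for $N=1$, and $c=79/168>b$ for $N\ge2$.

For a weight $\mu$, put $\|u\|_{Z^\mu}^2=\sum_N\mu(N)^2\|u_N\|_Z^2$. Define $W^\mu$ and the Sobolev space $H^\mu$ in the same way. The superscript $s$ means $\mu(N)=N^s$. Restrictions to a time interval $J$ carry the quotient norm.

Since $w_c$ is nondecreasing in $c$, we have $W^\mu\subset Z^\mu$. Up to equivalence of norms, $W^s$ is the space of [6]. Indeed, its weight is $N^sL^{19/42}$ for $|\xi|\le1$. For $|\xi|>1$ it is $N^sL^{1/2}$ when $L\lesssim N^5$, and $N^{s+25/168}L^{79/168}$ when $L\gtrsim N^5$.

**Theorem.** *Let $s\ge-38/21$, $T>0$, and $J=[0,T]$ or $[-T,T]$.*

*(a) For every real $f\in H^s$, equation (1) has a solution $u\in W^s(J)\subset C(J;H^s)$. It is unique, even in the larger space $Z^{-r}(J)$. The map $f\mapsto u$ is Lipschitz from bounded subsets of $H^s$ to $W^s(J)$.*

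*(b) If $s\le0$, $\|f\|_{H^s}\le R$ and $T\ge1$, then*
$$\sup_{|t|\le T}\|u(t)\|_{H^s}\le C_{s,R}\,T^{\gamma(s)}\|f\|_{H^s},\qquad \gamma(s)=\frac{28|s|}{259-114|s|}<\frac7{5(2s+5)}.$$

Kato's growth exponent is $7/(5(2s+5))$. His bound is derived at the end of [6, §4] for $s<0$, and it too is a large-time bound whose constant depends on the size of the data. The inequality between the two exponents is equivalent to $(37-20|s|)(7-2|s|)>0$. At $s=-38/21$ the exponent drops from $147/145$ to $1064/1107$.

### What is new

Like [2] and [6], we use the $I$-method with two correction terms, due to Colliander, Keel, Staffilani, Takaoka and Tao [4]. Modified Bourgain spaces of this kind go back to Bejenaru and Tao [1]. We replace each of the three difficult steps of [6].

1. **The quartic multiplier.** Kato imports this bound from [2]. We observe that, once $\xi_1+\xi_2$ is fixed, the cubic multiplier is a function of the single variable $\xi_1\xi_2$. The quartic multiplier is obtained from a first difference quotient of that function. The ordinary mean value theorem then gives a slightly stronger bound (Lemma 8).

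2. **The bilinear estimate.** The proof in [6] has six frequency configurations and fifteen subcases, and imports two further bilinear lemmas. We treat all but one interaction by Hölder's inequality, with a power to spare. The remaining interaction is a geometric series (Lemma 3).

3. **The quintic estimate.** One pointwise bound and three applications of Hölder's inequality suffice (Lemma 10). This step needs no splitting by modulation. The local smoothing and maximal function estimates used in [6] are not needed anywhere. With frequency threshold $K$, the decay is $K^{-37/4}$ instead of $K^{5s}$.

The only dispersive estimate we quote is the standard Strichartz inequality (see [7])
$$\|U(t)f_N\|_{L^6(\mathbb R^2)}\lesssim N^{-1/2}\|f_N\|_2\qquad(N\ge2). \tag{2}$$
It follows from van der Corput's lemma and $TT^*$, since $|p''|\gtrsim N^3$ on $I_N$. All implicit constants are uniform in $|\beta|\le1$.

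## 2. Product estimates

On the hyperplane $\xi_1+\dots+\xi_k=0$, let $\Omega_k=\sum p(\xi_j)$ and $Q=\frac52\sum\xi_j^2+3\beta$. Newton's identities give
$$\Omega_3=\xi_1\xi_2\xi_3\,Q,\qquad \Omega_4=(\xi_1+\xi_2)(\xi_3\xi_4-\xi_1\xi_2)\,Q. \tag{3}$$
We also have
$$p'(\xi_1)-p'(\xi_2)=(\xi_1^2-\xi_2^2)(5\xi_1^2+5\xi_2^2+3\beta). \tag{4}$$

The following bound is standard; compare [9].

**Lemma 1.** *Let $u,v$ have modulations at most $L,L'$. Let $h$ be the part of the convolution $\tilde u*\tilde v$ coming from a set of interactions on which $|p'(\xi_1)-p'(\xi_2)|\ge V\ge0$ and $\min(|\xi_2|,|\xi_1+\xi_2|)\le\delta$. Then*
$$\|h\|_2\lesssim L^{1/2}\min(\delta,L'/V)^{1/2}\|u\|_2\|v\|_2 .$$

*Proof.* We have $\|\tilde u\|_{L^2_\xi L^1_\tau}\lesssim L^{1/2}\|u\|_2$. The bound with $\delta$ follows from Young's inequality and Cauchy–Schwarz in $\xi_2$ or in $\xi=\xi_1+\xi_2$.

For the other bound, fix $(\tau,\xi)$. The polynomial $q(\xi_1)=p(\xi_1)+p(\xi-\xi_1)$ has at most four intervals of monotonicity. So the conditions $|q-\tau|\le L+L'$ and $|q'|\ge V$ confine $\xi_1$ to a set of measure $O((L+L')/V)$. For each $\xi_1$, the variable $\tau_1$ lies in an interval of length $2\min(L,L')$. The domain of integration therefore has measure $O(LL'/V)$, and Cauchy–Schwarz finishes the proof. ∎

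**Lemma 2.** *If $\|u_N\|_Z=\|v_n\|_Z=1$, then*
$$\|u_N\|_\infty\lesssim N^{1/2},\qquad \|u_N\|_q\lesssim N^{-\frac32(\frac12-\frac1q)}\quad(2\le q\le6), \tag{5}$$
$$\|u_Nv_n\|_2\lesssim N^{-r}n^{r-2}\qquad(n\le N/8). \tag{6}$$

Estimate (6) is a variant of [6, Lemma 4.4].

*Proof.* The $L^\infty$ and $L^2$ bounds are immediate from the norm. For $L^6$ it suffices to show
$$\|u_{N,L}\|_6\lesssim N^{-1/2}w_b(N,L)\|u_{N,L}\|_2.$$
If $L<N^5$, write $u_{N,L}$ as an integral over $\nu\in I_L$ of modulated free waves, and use (2) and Cauchy–Schwarz. If $L\ge N^5$, Bernstein's inequality gives the factor $(NL)^{1/3}=N^{-1/2}w_{1/3}(N,L)$, and $w_{1/3}\le w_b$. Interpolation gives (5).

The right side of (6) equals $N^{-2}(N/n)^{2-r}$. The part of $u_N$ with $L>N^5$ has $L^2$ norm $O(N^{-5/2})$, so it contributes $O(N^{-5/2}n^{1/2})$, which is acceptable. For $L\le N^5$ we have $w_b(N,L)=L^{1/2}$. Apply Lemma 1 to $u_{N,L}$ and $v_{n,L'}$ with $\delta=n$ and $V\sim N^4$, and sum using
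$$\min(n,L'/N^4)^{1/2}\le N^{-2}(L')^b\min(N^4n,L')^{\frac12-b}\le N^{-2}(N/n)^{2-r}\,w_b(n,L').\qquad∎$$

## 3. The bilinear estimate

Let $B(u,v)=\langle\nu\rangle^{-1}\partial_x(uv)$, where $\langle\nu\rangle^{-1}$ acts as a Fourier multiplier.

**Lemma 3.** *Let $M\le N$ and $\|u_N\|_Z=\|v_M\|_Z=1$. Then*
$$\|B(u_N,v_M)_n\|_W\lesssim\begin{cases}N^{-1/6}M^{-r},& N/8\le n\le 2N,\\ n^{1/2}N^{-2r},& n\le N/16,\ M\ge N/2.\end{cases}$$
*In all other cases the left side vanishes.*

*Proof.* The last statement follows from the frequency supports. We may assume $\tilde u,\tilde v\ge0$.

Let $\tilde H$ be $|\xi|$ times any part of the convolution $\tilde u_N*\tilde v_M$. By $w_c\le L^{1/2}$ and Cauchy–Schwarz in $\tau$, the contribution of that part is at most a constant times
$$\sum_LL^{-1/2}\|H_{n,L}\|_2. \tag{7}$$
By (5), $\|H\|_2\lesssim N\|u_Nv_M\|_2\lesssim N^{3/2}$. This settles bounded $N$. If $N$ is large and $M=1$, then (6) gives $\|H\|_2\lesssim N^{1-r}$, which also suffices. So let $N$ be large and $M\ge2$.

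The terms of (7) with $L>N^{20}$ add up to $O(N^{-8})$. Each of the other $O(\log N)$ terms equals $\int Hz$ for some $z=z_{n,L}$ with $\tilde z\ge0$ and $\|z\|_2=L^{-1/2}$. In particular $\|z\|_Z\lesssim1$.

The output and input modulations are related by $\nu=\nu_1+\nu_2+\Omega$, where $\Omega=\Omega_3(\xi_1,\xi_2,-\xi)$.

*Case 1: $n\ge N/8$.* By (3), one of $u_N,v_M,z$ has modulation $\gtrsim N^4M$. Put that piece in $L^2$ and the other two factors in $L^4$. By (5),
$$\int Hz\lesssim N(N^4M)^{-b}(NM)^{-3/8}\le N^{\frac14-b}M^{-r}.$$
Since $b-\frac14>\frac16$, this absorbs the logarithm.

In the remaining cases $n\le N/16$, $M\sim N$ and $|\Omega|\sim N^4|\xi|$.

*Case 2: $\max(|\nu_1|,|\nu_2|)\ge|\Omega|/4$.* The two possibilities are treated alike, so suppose $|\nu_1|\ge|\Omega|/4$. Then
$$|\xi|\lesssim n^{1/2}N^{-2}\min(|\nu_1|,N^5)^{1/2}.$$
The last factor is absorbed by the weight of $u_N$. By (6),
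$$\int Hz\lesssim n^{1/2}N^{-2}\|v_Mz\|_2\lesssim n^{1/2}N^{-2-r}.$$
Since $r<2$, this also absorbs the logarithm.

*Case 3: $|\nu_1|,|\nu_2|<|\Omega|/4$.* Here we estimate the $W$ norm directly. Let $h$ be this part of the convolution, restricted to $\xi\in I_n$. On its support $|\nu|\sim N^4|\xi|$, so $|\xi|\langle\nu\rangle^{-1}\lesssim N^{-4}$. Since $4-2r=8/21$, we must bound the $W$ norm of $\mathcal F^{-1}h$ by $n^{1/2}N^{8/21}$.

Young's inequality gives $\|h\|_{L^2_\xi L^1_\tau}\lesssim n^{1/2}\|h\|_{L^\infty_\xi L^1_\tau}\lesssim n^{1/2}$.

Both inputs have modulation $O(N^5)$, where $w_b$ is comparable to the square root of the modulation size. On $\nu\in I_L$, Lemma 1 applies with $\delta\sim L/N^4$. If $L\ge2$, then (4) also allows $V\sim N^3\delta\sim L/N$. Summing over the input modulations gives
$$\|h\|_{L^2(\nu\in I_L)}\lesssim\min(L/N^4,\,N/L)^{1/2}.$$
If $n=1$, the weighted sum is geometric on each side of $L=N^{5/2}$:
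$$\sum_LL^b\min(L/N^4,N/L)^{1/2}\lesssim N^{\frac52b-\frac34}=N^{8/21}.$$
If $n\ge2$, only $L\sim N^4n$ occurs, and
$$w_{79/168}(n,L)\,(N/L)^{1/2}\sim N^{1/2}(n/N)^{5/42}=n^{5/42}N^{8/21}.\qquad∎$$

Call a weight $\mu$ *admissible* if $\mu(1)=1$ and, for some constant $C_\mu$,
$$\mu(2N)\le C_\mu\,\mu(N),\qquad n^r\mu(n)\le C_\mu N^r\mu(N)\quad(n\le N).$$
The weights $N^s$ with $s\ge-r$ are admissible. Constants below depend on $\mu$ only through $C_\mu$.

**Proposition 4.** *For admissible $\mu$,*
$$\|B(u,v)\|_{W^\mu}\lesssim\|u\|_{Z^\mu}\|v\|_{Z^{-r}}+\|u\|_{Z^{-r}}\|v\|_{Z^\mu}. \tag{8}$$

*Proof.* Let $c_N=\mu(N)\|u_N\|_Z$ and $d_M=M^{-r}\|v_M\|_Z$. By Lemma 3, the terms with $M\le N$ contribute at most a constant times
$$\sum_{M\le N}N^{-1/6}c_Nd_M+\sum_nn^{\frac12-r}\sum_{M\sim N}c_Nd_M\lesssim\|c\|_{\ell^2}\|d\|_{\ell^2}.$$
The other terms are symmetric. ∎

For $u\in Z^{-r}$, estimate (8) defines $\partial_x(u^2)$ as the distributional limit of $\partial_x\big((1_{|D|\le A}u)^2\big)$ as $A\to\infty$. This definition is local in time and commutes with scaling. A *solution* on $J$ is an element of $Z^{-r}(J)$ that satisfies (1) in distributions, or equivalently in Duhamel form.

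## 4. Local theory

This section is routine, and we include it for completeness.

**Lemma 5.** *Let $X$ be $Z^\mu$ or $W^\mu$, and let $\psi\in C_c^\infty(\mathbb R_t)$. Then $X$ embeds in $C_b(\mathbb R;H^\mu)$, multiplication by $\psi$ is bounded on $X$, and*
$$\|\psi U(t)f\|_X\lesssim\|f\|_{H^\mu},\qquad \Big\|\psi\int_0^tU(t-t')H(t')\,dt'\Big\|_X\lesssim\|\langle\nu\rangle^{-1}H\|_X .$$

*Proof.* The embedding comes from the $L^2_\xi L^1_\tau$ term. Translation by $\tau_0$ in $\tau$ has norm $O(\langle\tau_0\rangle^{1/2})$ on $X$, because blocks with $L\gg\langle\tau_0\rangle$ move only to adjacent blocks. Integrating against $\hat\psi(\tau_0)$ bounds multiplication by $\psi$.

If $|\tilde u|\le\langle\nu\rangle^{-2}h(\xi)$, then $\|u\|_X\lesssim\|\mu h\|_2$. This handles the free wave. It also shows that
$$\hat u(t,\xi)=\psi(t)e^{itp(\xi)}\int_{-1}^1\phi_\nu(t)h(\nu,\xi)\,d\nu\quad\Longrightarrow\quad\|u\|_X\lesssim\|\mu h\|_{L^2_\xi L^1_\nu}, \tag{9}$$
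whenever the $\phi_\nu$ are uniformly $C^2$ on the support of $\psi$.

The Duhamel integral has spatial Fourier transform
$$e^{itp(\xi)}\int\frac{e^{it\nu}-1}{i\nu}\,\tilde H(\nu+p(\xi),\xi)\,d\nu .$$
For $|\nu|\le1$, use (9). For $|\nu|>1$, the term with $e^{it\nu}$ has space-time transform $O(\langle\nu\rangle^{-1}|\tilde H|)$. The other term is a free wave, whose data are controlled by the $L^2_\xi L^1_\tau$ part of the norm. ∎

**Proposition 6.** *For admissible $\mu$ there is $\varepsilon=\varepsilon(C_\mu)>0$ with the following property. If $f\in H^\mu$ and $\|f\|_{H^{-r}}\le\varepsilon$, then (1) has a solution with*
$$\|u\|_{Z^\mu([-1,1])}\lesssim\|f\|_{H^\mu}.$$
*The solution map is Lipschitz on $H^\mu$-bounded sets of such data.*

*Proof.* Take a real $\psi$ equal to $1$ on $[-1,1]$. By (8) and Lemma 5, the map
$$u\mapsto\psi U(t)f-\psi\int_0^tU(t-t')\partial_x(u^2)\,dt'$$
preserves the set of real $u$ with $\|u\|_{Z^{-r}}\le C\varepsilon$ and $\|u\|_{Z^\mu}\le C\|f\|_{H^\mu}$. This set is closed in $Z^{-r}$, and the map is a contraction in that norm.

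Two fixed points satisfy $\|u-u'\|_{Z^{-r}}\lesssim\|f-f'\|_{H^{-r}}$ and
$$\|u-u'\|_{Z^\mu}\lesssim\|f-f'\|_{H^\mu}+\varepsilon\|u-u'\|_{Z^\mu}+\|u+u'\|_{Z^\mu}\|u-u'\|_{Z^{-r}}.$$
This gives the Lipschitz bound. ∎

For dyadic $\lambda\ge1$, the function $u^\lambda(t,x)=\lambda^{-4}u(t/\lambda^5,x/\lambda)$ solves (1) with $\beta/\lambda^2$ in place of $\beta$. Its norms are taken with this new coefficient. Frequencies are divided by $\lambda$ and modulations by $\lambda^5$. Hence, for fixed $\lambda$, scaling is an isomorphism between the corresponding $Z^s$ spaces.

**Corollary 7.** *Solutions are unique in $Z^{-r}(J)$. For $s\ge-r$ and $f\in H^s$, there is a solution in $W^s([-\delta,\delta])$, where $\delta>0$ depends only on $s$ and on a bound for $\|f\|_{H^{-r}}$. The solution map is Lipschitz on $H^s$-bounded sets.*

*Proof.* We have $\|f^\lambda\|_{H^{-r}}\lesssim\lambda^{r-7/2}\|f\|_{H^{-r}}$. So scaling and Proposition 6 give existence and Lipschitz dependence in $Z^s([-\delta,\delta])$. Duhamel's formula and (8) upgrade both to $W^s$.

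For uniqueness, we first check that
$$\|u^\lambda\|_{Z^{-r}([-1,1])}\lesssim\lambda^{-1}\|u\|_{Z^{-r}}. \tag{10}$$
Under scaling, the weight $N^{-r}$ costs a factor $O(\lambda^r)$. The $L^2_\xi L^1_\tau$ norm gains $\lambda^{-7/2}$. By (9), it also controls the blocks with $L=1$ after a time cutoff. On the blocks with $L\ge2$, the $L^2$ norm gains $\lambda^{-1}$ and $w_b$ gains at least $\lambda^{-5b}$. Since $r<5b<5/2$, this proves (10).

Now let $u,v$ be solutions on $J$ that agree at some time, say $t=0$. In the norm of $Z^{-r}([-1,1]\cap\lambda^5J)$, estimate (8) gives
$$\|u^\lambda-v^\lambda\|\lesssim\|u^\lambda+v^\lambda\|\,\|u^\lambda-v^\lambda\|.$$
By (10), for large $\lambda$ this forces $u=v$ near $0$. So the set of times at which $u=v$ is open and closed in $J$. ∎

Solutions on overlapping intervals can be glued by a smooth partition of unity in time. Iterating Corollary 7 therefore proves part (a) of the Theorem, once we bound $\|u(t)\|_{H^{-r}}$ for $|t|\le T$, uniformly for $f$ in bounded subsets of $H^{-r}$.

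## 5. The modified energy

Fix a smooth, positive, even function $m_0$, nonincreasing in $|\xi|$, equal to $1$ for $|\xi|\le1$ and to $|\xi|^{-r}$ for $|\xi|\ge2$. For $K\ge10$, put
$$m(\xi)=m_0(\xi/K),\quad a=m^2,\quad g(\xi)=\xi a(\xi),\quad[\xi]=K+|\xi|,\quad\|f\|_{H_K}=\|m\hat f\|_2 .$$
Then $m\sim(K/[\xi])^r$ and $|a^{(k)}|+|g^{(k+1)}|\lesssim a\,[\xi]^{-k}$. The weight $m$ is admissible uniformly in $K$, and $\|f\|_{H^{-r}}\lesssim\|f\|_{H_K}\sim\|f\|_{H^m}$. Constants in this section and the next do not depend on $K$.

Let $\Lambda_k(\theta)=\int_{\xi_1+\dots+\xi_k=0}\theta\prod\hat u(\xi_j)$. For bounded symmetric $\theta$ and $H^{10}$ solutions, equation (1) gives
$$\frac d{dt}\Lambda_k(\theta)=i\Lambda_k(\Omega_k\theta)-ik\Lambda_{k+1}(\theta^+),$$
where
$$\theta^+=(\xi_k+\xi_{k+1})\,\theta(\xi_1,\dots,\xi_{k-1},\xi_k+\xi_{k+1}).$$

On the hyperplanes with three and four frequencies respectively, define
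$$F(\xi_1,\xi_2)=\frac{g(\xi_1)+g(\xi_2)+g(\xi_3)}{\Omega_3},\qquad \Delta=\frac{F(\xi_3,\xi_4)-F(\xi_1,\xi_2)}{\xi_3\xi_4-\xi_1\xi_2}.$$
Let $\sigma$ be the symmetrization of $\Delta/Q$, defined almost everywhere.

The numerator of $F$ vanishes when all three frequencies are at most $K$ in size, and we set $F=0$ there. Likewise $\sigma=0$ when all four are at most $K/2$. Outside these regions $Q\sim\max_j[\xi_j]^2$.

We have $\frac d{dt}\Lambda_2(a)=2i\Lambda_3(g(\xi_1))=\frac{2i}3\Lambda_3(\Omega_3F)$. Next, $F^+=-(\xi_1+\xi_2)F(\xi_1,\xi_2)$. Averaging this over the exchange $(\xi_1,\xi_2)\leftrightarrow(\xi_3,\xi_4)$ and using (3) gives $\frac12\Omega_4\Delta/Q$. Thus $\Lambda_4(F^+)=\frac12\Lambda_4(\Omega_4\sigma)$, and
$$E:=\Lambda_2(a)-\tfrac23\Lambda_3(F)-\Lambda_4(\sigma)\qquad\text{satisfies}\qquad\frac{dE}{dt}=4i\Lambda_5(\sigma^+). \tag{11}$$
The multipliers in $E$ are real and even, so $E$ is real.

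**Lemma 8.** *We have*
$$|F(\xi,\eta)|\lesssim G(\xi,\eta):=\frac{a(\xi)+a(\eta)+a(\xi+\eta)}{\max([\xi],[\eta])^4}.$$
*If $n_1\ge n_2\ge n_3\ge n_4$ are the numbers $[\xi_j]$ in decreasing order, then*
$$|\sigma|\lesssim a_*\,n_1^{-4}n_3^{-4},\qquad a_*=\sum_ja(\xi_j)+\sum_{j<k}a(\xi_j+\xi_k). \tag{12}$$

*Proof.* Write $\ell=\max([\xi],[\eta])$. Label $\xi,\eta,-\xi-\eta$ as $\xi_1,\xi_2,\xi_3$ with $|\xi_3|$ smallest. On the support of $F$, the numbers $\xi_1$ and $-\xi_2$ have the same sign and size $\sim\ell$, and
$$F=\frac{a(\xi_3)-\int_0^1g'(\xi_1+t\xi_3)\,dt}{\xi_1\xi_2\,Q}.$$
In particular $F$ is smooth. Let $\partial=\partial_\xi-\partial_\eta$. Each application of $\partial$ gains $\ell^{-1}$, unless it falls on $a(\xi_3)$. There it gains $[\xi_3]^{-1}$ if $\xi_3$ is $\xi$ or $\eta$, and gives zero if $\xi_3=-\xi-\eta$. Hence
$$|\partial^kF|\lesssim G\,\min([\xi],[\eta])^{-k},\qquad k=0,1,2. \tag{13}$$

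Now fix the sum $S=\xi+\eta$. Since $F$ is symmetric, $F(\xi,\eta)=\varphi(y)$ is a function of the product $y=\xi\eta\in(-\infty,S^2/4]$. We claim that
$$|\varphi'(y)|=\frac{|\partial F|}{|\xi-\eta|}\lesssim\frac G{[\xi][\eta]}.$$
If $|\xi-\eta|\ge\ell/2$, this is (13) with $k=1$. Otherwise $[\,\cdot\,]\sim\ell$ on the segment between $\xi$ and $\eta$. The claim then follows from (13) with $k=2$, because $\partial F$ vanishes at $(S/2,S/2)$.

Put $P(y)=K^2+K|S|+|y|$. Since $|\xi|+|\eta|\sim|S|+|y|^{1/2}$, we have
$$[\xi][\eta]\sim P,\qquad \ell^2\sim S^2+P.$$
So $|\varphi|\lesssim G$ and $|\varphi'|\lesssim G/P$, and $G$ changes by a bounded factor when $P$ does. It follows that
$$\Big|\frac{\varphi(y)-\varphi(y')}{y-y'}\Big|\lesssim\frac{G(y)+G(y')}{P(y)+P(y')}.$$
Indeed, if $|y-y'|\ge\frac12\max(P(y),P(y'))$, use the bound on $\varphi$. Otherwise $P$ has constant order of magnitude between $y$ and $y'$, and the mean value theorem applies.

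The pairs $(\xi_1,\xi_2)$ and $(-\xi_3,-\xi_4)$ have the same sum, and $F$ is even. Therefore
$$|\Delta|\lesssim\frac{G(\xi_1,\xi_2)+G(\xi_3,\xi_4)}{[\xi_1][\xi_2]+[\xi_3][\xi_4]}.$$
Recall that $n_1\sim n_2$. If the two largest frequencies lie in the same pair, the right side is $O(a_*n_3^{-4}n_1^{-2})$. Otherwise it is $O(a_*n_1^{-4}n_3^{-2})$, which is smaller. Dividing by $Q\sim n_1^2$ gives (12). ∎

**Lemma 9.** $\ \big|E(f)-\|f\|_{H_K}^2\big|\lesssim\|f\|_{H_K}^3+\|f\|_{H_K}^4$.

*Proof.* Order the frequencies by decreasing size and write $m_j=m(\xi_j)$. Since $[\xi]^{-2}\lesssim K^{-2}m(\xi)$, Lemma 8 gives
$$\frac{|F|}{m_1m_2m_3}\lesssim K^{-4}m_3,\qquad\frac{|\sigma|}{m_1m_2m_3m_4}\lesssim K^{-8}\Big(m_3m_4+\sum_{j<k}a(\xi_j+\xi_k)\Big).$$
Let $h=m|\hat f|$. The claim follows from $\|h*h\|_\infty\le\|h\|_2^2$, $\|mh\|_1\lesssim K^{1/2}\|h\|_2$ and $\|a\|_1\lesssim K$. ∎

## 6. Almost conservation

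**Lemma 10.** *For $v\in Z^{10}$,*
$$\Big|\int_{\mathbb R}\Lambda_5(\sigma^+;v(t))\,dt\Big|\lesssim K^{-37/4}\|v\|_{Z^m}^5 .$$

*Proof.* Let $\ell_1\ge\ell_2\ge\ell_3$ be $[\xi_1],[\xi_2],[\xi_3]$ in decreasing order. By (12), $|\sigma^+|\lesssim\ell_1^{-3}\ell_2^{-4}$ if $[\xi_4+\xi_5]\ge\ell_2$, and $|\sigma^+|\lesssim\ell_1^{-4}\ell_3^{-3}$ otherwise. In both cases
$$|\sigma^+|\lesssim\ell_1^{-7/3}\ell_2^{-5/3}\ell_3^{-3}.$$
This bound only increases if we replace these three frequencies by the three smallest of the five. On the support of $\sigma^+$, the two largest of the five are comparable and $\gtrsim K$.

Pass to space-time Fourier variables and replace $\tilde v$ by $|\tilde v|$. Normalize $\|v\|_{Z^m}=1$. It remains to bound
$$\sum_{\substack{N_1\ge\dots\ge N_5\\ N_1\sim N_2\gtrsim K}}[N_3]^{-7/3}[N_4]^{-5/3}[N_5]^{-3}\iint\prod_{j=1}^5|v_{N_j}|\,dx\,dt .$$
Here $\|v_N\|_Z\lesssim c_N([N]/K)^r$ with $\sum c_N^2=1$.

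All the geometric series below converge because $r<11/6$. By (5) and (6), for $N\gtrsim K$ and $\alpha\in\{5/3,3\}$,
$$\sum_n[n]^{-7/3}\|v_n\|_\infty\lesssim\sum_n\frac{n^{1/2}}{[n]^{7/3}}\Big(\frac{[n]}K\Big)^r\lesssim K^{-11/6},$$
$$\sum_{n\le N/8}[n]^{-\alpha}\|v_Nv_n\|_2\lesssim c_NK^{-r}\sum_n\frac{n^{r-2}}{[n]^{\alpha}}\Big(\frac{[n]}K\Big)^r\lesssim c_NK^{-r-\alpha}.$$

If $N_4\le N_2/8$, bound the integral by $\|v_{N_1}v_{N_5}\|_2\|v_{N_2}v_{N_4}\|_2\|v_{N_3}\|_\infty$. These terms contribute at most a constant times
$$K^{-r-3}K^{-r-5/3}K^{-11/6}\sum_{N_1\sim N_2}c_{N_1}c_{N_2}\lesssim K^{-2r-13/2}.$$

If $N_5\le N_2/8<N_4$, put $v_{N_1}v_{N_5}$ in $L^2$ and the other three factors in $L^6$. This gives
$$K^{-r-3}\sum_{N\gtrsim K}N^{-4}N^{-3/2}(N/K)^{3r}\lesssim K^{-r-17/2}.$$

If $N_5>N_2/8$, put all five factors in $L^5$. This gives
$$\sum_{N\gtrsim K}N^{-7}N^{-9/4}(N/K)^{5r}\lesssim K^{-37/4}.$$
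The first two contributions are $O(K^{-10})$, so the lemma follows. ∎

**Proposition 11.** *There are absolute constants $\varepsilon_0,C>0$ with the following property. If $K\ge10$ and $\|f\|_{H_K}\le\varepsilon_0$, then the solution exists for $|t|\le K^{37/4}$ and satisfies $\|u(t)\|_{H_K}\le C\|f\|_{H_K}$ there.*

*Proof.* We average the energy in time, which avoids sharp time cutoffs. Fix $0\le\chi\in C_c^\infty(-1,1)$ with $\int\chi^5=1$, and put
$$\mathcal E(t)=\int\chi(t'-t)^5E(u(t'))\,dt'.$$

Let $\varepsilon_1$ be a small absolute constant, and suppose $\|u(t)\|_{H_K}\le\varepsilon_1$. Apply Proposition 6 with $\mu=m$, first from time $t$ and then from time $t'$. It shows that $u(t')$ exists and $\|u(t')\|_{H_K}\sim\|u(t)\|_{H_K}$ for $|t'-t|\le1$. By Lemma 9,
$$\mathcal E(t)\sim\|u(t)\|_{H_K}^2 .$$

If $u(t)\in H^{10}$, this regularity persists on $[t-1,t+1]$ by Proposition 6. Integrate by parts, use (11), and apply Lemma 10 to $v=\chi(\cdot-t)u$. We obtain
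$$|\mathcal E'(t)|=\Big|\int(\chi^5)'(t'-t)E(u(t'))\,dt'\Big|\lesssim K^{-37/4}\|u(t)\|_{H_K}^5 .$$
Both sides depend continuously on $u(t)\in H_K$, by Proposition 6 and the multilinear bounds in the proof of Lemma 9. So the inequality holds without the $H^{10}$ assumption.

For small $\varepsilon_1$ we conclude that $|\mathcal E'|\le K^{-37/4}\mathcal E$ as long as $\|u(t)\|_{H_K}\le\varepsilon_1$. Gronwall's inequality and a continuity argument finish the proof, with $\varepsilon_0\ll\varepsilon_1$. ∎

## 7. Proof of the Theorem

Let $s=-\rho$ with $0\le\rho\le r$, and let $\|f\|_{H^s}\le R$ and $T\ge1$. We have
$$\|f\|_{H_K}\lesssim K^\rho\|f\|_{H^s},\qquad\|f^\lambda\|_{H_{K/\lambda}}=\lambda^{-7/2}\|f\|_{H_K}.$$
Choose a dyadic $\lambda\sim_RK^{2\rho/7}$ so that the second quantity is at most $\varepsilon_0$. Since $2\rho/7<1$, we have $K/\lambda\ge10$ for large $K$.

Apply Proposition 11 to $f^\lambda$ with threshold $K/\lambda$, and undo the scaling. This controls $u$ for a time
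$$\lambda^{-5}(K/\lambda)^{37/4}\sim_RK^\kappa,\qquad\kappa=\frac{259-114\rho}{28}>0 .$$
Hence, with $K_0=C_RT^{1/\kappa}$, the solution exists on $[-T,T]$ and
$$\|u(t)\|_{H_K}\le C\|f\|_{H_K}\qquad\text{for all }|t|\le T\text{ and all }K\ge K_0. \tag{14}$$

**The case $\rho=r$.** Taking $K=K_0$ gives
$$\|u(t)\|_{H^{-r}}\lesssim\|u(t)\|_{H_{K_0}}\lesssim K_0^r\|f\|_{H^{-r}}.$$
This is the bound required at the end of Section 4. It proves part (a) for every $s\ge-r$.

**The case $0<\rho<r$.** We sum over thresholds, as in [8]. For $K$ ranging over $K_0,2K_0,4K_0,\dots$,
$$\sum_KK^{-2\rho}m_0(\xi/K)^2\sim(K_0+|\xi|)^{-2\rho}.$$
So (14) gives
$$\|u(t)\|_{H^s}\lesssim K_0^\rho\big\|(K_0+|\xi|)^{-\rho}\hat u(t)\big\|_2\lesssim K_0^\rho\big\|(K_0+|\xi|)^{-\rho}\hat f\big\|_2\lesssim K_0^\rho\|f\|_{H^s}.$$

**The case $\rho=0$.** Let $K\to\infty$ in (14).

In each case $K_0^\rho\sim_RT^{\rho/\kappa}=T^{\gamma(s)}$. This proves part (b). ∎
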